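\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\bar F}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact avalanche statistics of the centrally loaded fiber bundle model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We solve the fiber bundle model on the square lattice in which the load is
applied at one site and shared uniformly along the boundary of the broken patch. No
mean-field assumption is made. For a wide class of threshold distributions we prove
that, in almost every sample, the histograms of avalanche size and duration converge
to those of an exactly critical branching process. Both are given explicitly. Their
exponents are $3/2$ and $2$, and their amplitudes depend only on the first two moments
of the threshold $X$. The load per fiber converges to $\av{X^2}/2\av{X}$. When the
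threshold density has no gap or lower cut-off, an avalanche changes the boundary length
by more than $k$ with frequency of order $1/k$. We also prove that very large avalanches
are too frequent for a power law with a bounded cut-off function. The results hold for
every updating order in which one step moves the load of at most $N^{3/4}$ fibers, $N$
being the boundary length.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Since the work of Peirce and Daniels \cite{peirce,daniels}, fiber bundles have
been the simplest setting in which random strengths and load redistribution produce
collective failure \cite{rmp}. Usually every fiber is loaded from the start. With global
load sharing the bundle is then critical only at the point of collapse, and with local
load sharing its strength per fiber vanishes as it grows. In neither case does it
remain in a critical state.

Biswas and Chakrabarti \cite{bc} observed that it does remain critical if a slowly
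growing load is applied at one site of a two dimensional bundle. A broken patch spreads
from that site, and its lengthening boundary takes the place of dissipation. Their
Model I, in which load goes to the nearest survivors, was studied numerically. In their
Model II the load goes equally to the whole boundary. For this model they assumed that
all load values are generated with equal probability, and so estimated the stationary
distributions for uniform and Weibull thresholds. A scaling argument gave the size
exponent $3/2$. Simulations gave the exponent $2$ for the duration, and again $2$ for
the change in boundary length. The model has since been used and reviewed
\cite{goehring,manna,review}, but to our knowledge these statements have remained
estimates and the full avalanche distributions have not been found.

Branching processes and random walks are known to describe avalanches in fully
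connected models, where the density of elements near failure is given or follows from a
closed equation \cite{hh,jagla,baro}. Model II has no such equation, because the supply
of fresh fibers depends on the geometry of a rough front. Moreover, avalanches start
only when the boundary carries a record load, and these moments account for a vanishing
fraction of all failures. Time averages along the front therefore say nothing about
them.

Here we solve Model II on the lattice. Our main result is the almost sure limit of the
avalanche histograms, Eqs.~(\ref{size}) and (\ref{dur}). We also obtain the stationary
state for general thresholds, Eq.~(\ref{stat}), and the third exponent measured in
Ref.~\cite{bc}, Eq.~(\ref{dN}). Equation~(\ref{excess}) shows an excess of giant
avalanches which the scaling picture misses.

The front turns out to be a first-passage percolation front with history dependent
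delays. For undelayed bond first-passage percolation, Damron, Hanson and Lam \cite{dhl}
found the order of the boundary length at most times. We need sharp control at all
times, and we derive it for our front from three known tools. These are shape estimates
of the type of Kesten and Alexander \cite{kesten,alexander}, Kneser's inequality for
parallel sets \cite{kneser}, and the Mermin--Wagner type perturbation of passage times
used by Chatterjee and Elboim \cite{chatterjee,elboim}.

We first define the model and find the rate at which fibers join the boundary. We then
derive the stationary state, and finally the avalanche distributions.

\section{Model: Local load and uniform redistribution along the patch boundary}
\noindent Each site $v$ of the square lattice carries a fiber with an independent
threshold $X_v>0$. We write $f$ for its density, $\F(x)=P(X>x)$, $\mu=\av X$ and
$\mu_2=\av{X^2}$. We assume that $f$ has finitely many discontinuities, that
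$f(x)\le Ce^{-cx}$, and that one of the following holds.
\begin{itemize}
\item[(i)] The support has a finite upper end $x_*$, and $\F(x_*-z)\ge z^\beta$ for some
$\beta\ge1$ and all small $z$.
\item[(ii)] The support is unbounded ($x_*=\infty$), and $f/\F$ is bounded by a polynomial.
\end{itemize}
This covers uniform thresholds on $[a,1]$, triangular and truncated Gaussian thresholds,
and Weibull thresholds of index at least one.

The boundary consists of the $N$ intact fibers which have a broken neighbour, islands
included. Initially it is the origin alone. A fiber is \emph{exposed}, with zero load,
when it joins the boundary. In a state of rest the total load $W$ is raised, equally on
all boundary fibers, until one breaks. This fiber is the first generation of an
avalanche. The load of each generation is shared equally along the boundary, and the
fibers broken by it form the next generation. The size $\Delta$ is the number of fibers
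broken, and the duration $T$ is the number of generations.

The order of updating must also be fixed. The load of a generation is handed over in
portions, each divided equally among the current boundary fibers. Overloaded fibers are
removed, and their neighbours exposed, before the next portion. We allow any
deterministic rule in which a portion contains load from at most $N^{3/4}$ fibers.
Examples are continuous transfer, transfer of one fiber's load at a time, and parallel
updating with only the generations larger than $N^{3/4}$ split up.

All boundary fibers receive the same increments. Let the \emph{clock} $h$ be the sum of
these increments so far. A fiber exposed at clock value $e_v$ has load $x_v=h-e_v$. It
breaks at the first clock value $b_v\ge e_v+X_v$, and
\begin{equation}
e_0=0,\qquad e_v=\min\{b_u:\ u\mbox{ a neighbour of }v\}\quad(v\ne0).
\end{equation}
The boundary is $\{v:0\le h-e_v<X_v\}$. The delays $b_v-e_v-X_v$ come from jumps of the
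clock. Without them, $e_v$ would be a first-passage time with site weights $X_v$.

\section{Supply of fibers to the boundary}
\noindent Let $n(I)$ be the number of fibers with $e_v\in I$. We show that there is a
constant $\A>0$, depending only on $f$, such that almost surely, for every $w>0$,
\begin{equation}
n\big((h,h+w]\big)=\big(2\A w+o(1)\big)h\qquad(h\to\infty).
\label{flux}
\end{equation}

We put $L=\ln h$. An event holds with overwhelming probability (w.o.p.) if its failure
probability decays faster than every power of $h$. Polynomially many such events hold
together. By the Borel--Cantelli lemma, they hold almost surely for all large $h$ on any
grid of polynomial spacing. As $n$ is monotone in the interval, it suffices to prove
Eq.~(\ref{flux}) w.o.p.\ for fixed $w$. Constants $c,C$ may change from line to line,
and length scales are rounded to integers. The inequalities of Hoeffding, Azuma and
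McDiarmid are used in their standard forms \cite{blm}.

\subsection{Propagation of the front}
\noindent Let $\tau(u,v)$ be the least weight $X_{u_0}+\dots+X_{u_{m-1}}$ of a lattice
path from $u_0=u$ to $u_m=v$. In the Appendix we find a norm $\|\cdot\|$ and a constant
$C_0$ with the following property. Call $v$ \emph{$r$-regular} if
\begin{itemize}
\item[(a)] every self-avoiding path of $C_0r$ steps ending at $v$ weighs more than $3r$;
\item[(b)] $|\min(\tau(u,v),3r)-\min(\|u-v\|,3r)|\le r^{5/6}$ for all $u$.
\end{itemize}
Then regularity fails with probability at most $\exp(-r^c)$ for large $r$. It depends
only on thresholds within $C_0r$ steps of $v$. The constant $\A$ is the area of the unit
ball of this norm.

Let $E_s=\{u:e_u\le s\}$, and let $d_s(v)$ be the $\|\cdot\|$-distance from $v$ to $E_s$.
W.o.p., all sites within distance $h^2$ of the origin have thresholds below $L^2$ and are
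$r$-regular for $r_0\le r\le2h$, where $r_0=L^{C_1}$ with $C_1$ large. Since
$e_v\ge\tau(0,v)$, Eq.~(\ref{path}) also confines $E_s$ to distance $Cs$ from the origin
for $h^{3/4}\le s\le10h$. We work on this event, with clock values up to $10h$.

We first bound the delays. A portion advances the clock by at most $N^{-1/4}$ times the
largest load of a broken fiber, and $N\ge4$. By induction no load exceeds $4L^2$. Hence
at least $cs^2/L^4$ fibers have broken by clock value $s/2$. A set of $m$ broken fibers
meets at least $\sqrt m$ rows or columns, so from then on $N\ge cs/L^2$. Therefore, for
$s\ge h^{3/4}$,
\begin{equation}
\mbox{every jump of the clock ending beyond $s$ is at most } L^3s^{-1/4}.
\label{jump}
\end{equation}

It follows that for $h^{3/4}\le s\le3h$, large $r\le2h$, and every $r$-regular
$v\notin E_s$,
\begin{equation}
\big|\min(e_v-s,2r)-\min(d_s(v),2r)\big|\le2r^{5/6}.
\label{huy}
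\end{equation}
For the lower bound on $e_v$, take the chain of fibers leading from the origin to $v$,
each of which exposed the next. Let $u$ be its first member outside $E_s$. Then
$e_v-s\ge\tau(u,v)$ and $\|u-v\|\ge d_s(v)-C$, and (b) applies. For the upper bound,
suppose $d_s(v)<2r$ and follow the optimal path to $v$ from the nearest site of $E_s$.
By (a) and (b) it weighs at most $d_s(v)+r^{5/6}$ and has fewer than $C_0r$ steps. By
Eq.~(\ref{jump}) its delays add less than $r^{5/6}$.

Taking $s=h^{3/4}$ and $r=2h$ gives $e_v=\|v\|+O(h^{5/6})$ whenever either is at most
$3h$. Thus
\begin{equation}
n([0,s])=\A s^2+O(h^{11/6})\qquad(s\le3h).
\label{shape}
\end{equation}

\subsection{Long clock intervals}
\noindent We use the theorem of Kneser and Stach\'o \cite{kneser}. For any norm and any
bounded planar set $E$, there is a \emph{non-increasing} function $\Theta$ such that
\begin{equation}
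\mbox{area}\{x:r_1<\mbox{dist}(x,E)\le r_2\}=\int_{r_1}^{r_2}\Theta(r)\,r\,dr .
\label{kn}
\end{equation}
The number of lattice sites in such a shell lies between the areas obtained by moving
$r_1$ and $r_2$ by a constant.

The first consequence is a covering bound for $S_w=\{v:|e_v-h|\le w\}$. For
$r_0\le w\le\ell\le h/2$,
\begin{equation}
\mbox{in any square of side $\ell$, $S_w$ is covered by $L^{C_2}\ell/w$ squares of side $w$.}
\label{cover}
\end{equation}
Consider first a square of side $r$ with $r^{5/6}\le w\le r$, and put $s=h-r$. We claim
that $Cr/w$ small squares suffice. This is trivial if $w\ge cr$. Otherwise
Eq.~(\ref{huy}) gives $|d_s-r|\le3w$ on $S_w$. Only points of $E_s$ within distance $3r$
of the square matter, and for this set of points Eq.~(\ref{kn}) gives $\Theta(r/2)\le C$.
So the shell $|d_s-r|\le Cw$ has area at most $Crw$, which proves the claim. The map
$r\mapsto\max(r^{5/6},w)$ leads from $\ell$ to $w$ in $O(\ln L)$ steps, each costing a
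constant factor. This proves Eq.~(\ref{cover}). In particular $CL^{C_2}h/w$ squares
cover all of $S_w$.

Now put $K=L^{1/20}$. We show that w.o.p.
\begin{equation}
n(I)/|I|=(2\A+o(1))h\quad\mbox{for all intervals }I\subset[h-4K,h+4K],\ |I|\ge K/2.
\label{coarse}
\end{equation}
Let $I$ and $J$ be adjacent intervals, $I$ the earlier, of lengths $k$ and $k^{1.05}$ in
either order. Suppose that $K/2\le k\le h^{0.85}$ and that both lie within $Ck^{1.05}$ of
$h$. Put $r=k^{1.1}$ and $\rho=3r^{5/6}$, and choose $s$ so that their common endpoint is
$s+r$. Equations (\ref{huy}) and (\ref{kn}) give
\begin{align*}
n(J)&\le\Theta(r-\rho)\,(r+|J|+\rho)\,(|J|+2\rho)+n',\\
n(I)&\ge\Theta(r-\rho)\,(r-|I|)\,(|I|-2\rho)-n',
\end{align*}
where $n'$ counts the sites which are not $r$-regular and have $e_v\in I\cup J$ or
$0<d_s(v)\le2r$.

If $r\ge r_0$ then $n'=0$. If $r<r_0$, Eq.~(\ref{huy}) at scale $2r_0$ places these sites
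in $S_w$ with $w=L^{C_3}$, $C_3=2C_1+C_2+3$. A square of side $w$ splits into $Cr^2$
classes of sites, within each of which regularity is independent. A class contains $L$
irregular sites with probability at most $(w^2e^{-r^c})^L$, which is below every power of
$h$. Hence w.o.p.\ $n'\le CL^{C_2}(h/w)r_0^2L\le h/L$. In both cases
\begin{equation}
\frac{n(J)}{|J|}\le\big(1+Ck^{-1/20}\big)\frac{n(I)}{|I|}+\frac{Ch}{L}.
\end{equation}
Start from an interval in Eq.~(\ref{coarse}) and apply this repeatedly, passing each time
to the longer adjacent interval. Going backwards gives an upper bound, and going forwards
gives a lower bound. After $O(\ln L)$ steps the length lies between $h^{0.85}$ and
$h^{0.9}$, where Eq.~(\ref{shape}) gives the rate $(2\A+o(1))h$. The product of the
factors is $1+o(1)$ and the additive errors total $o(h)$. This proves
Eq.~(\ref{coarse}).

\subsection{Short clock intervals}
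\noindent It remains to exclude oscillations of the rate within an interval of length
$K$. Put $r=h^{1/10}$, $s=h-r$ and $\ell=r^{9/10}$. We condition on $E_s$ and its
thresholds. These determine the dynamics up to $s$, and the other thresholds remain
independent with density $f$. For $v\notin E_s$ define
\begin{equation}
\tilde e_v=\min\big[\max(s,e_{u_0}+X_{u_0})+X_{u_1}+\dots+X_{u_{m-1}}\big],
\label{tilde}
\end{equation}
the minimum being over self-avoiding paths to $u_m=v$ with $m\le C_0r+1$ and with only
$u_0$ in $E_s$. If $e_v\le s+2r$, the chain of exposures supplies such a path, by (a).
Together with Eq.~(\ref{jump}) this shows that
\begin{equation}
\tilde e_v\le e_v\le\tilde e_v+h^{-1/10}
\label{close}
\end{equation}
whenever $e_v$ or $\tilde e_v$ is at most $s+2r$.

Tile the plane with squares $B$ of side $\ell$, and keep those containing a site with
$|d_s-r|\le\ell$. This family is fixed by the conditioning. By Eqs.~(\ref{huy}) and
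(\ref{cover}), w.o.p.\ it has at most $L^Ch/\ell$ members. They contain all sites with
$|\tilde e_v-h|\le3K$, and each contains at most $L^C\ell$ of them. By Markov's
inequality, w.o.p.\ these statements have conditional probability at least $1-h^{-10}$.
For $I\subset[h-3K,h+3K]$, the number $Y_B(I)$ of sites $v\in B$ with $\tilde e_v\in I$
then satisfies $\av{Y_B^2}^{1/2}\le L^C\ell$. All averages in this subsection are
conditional.

Choose a Lipschitz function $0\le g\le f$ of compact support with $\int g\ge0.99$, such
that $f$ is bounded below near its support. Mark each site $u\notin E_s$ with probability
$g(X_u)/f(X_u)$. Let $z$ be the centre of a kept square $B$, and put
\[
\epsilon_u=\frac1{L|u-z|_\infty}\quad\mbox{for }\ell\le|u-z|_\infty\le cr,
\qquad\epsilon_u=0\quad\mbox{otherwise},
\]
with $c$ so small that this annulus avoids $E_s$. Raise each marked threshold by
$\theta\epsilon_u$, where $0\le\theta\le2K^2$.

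The probability that some self-avoiding path of $m$ sites from a given point is at least
half unmarked is at most $4^m2^m(0.01)^{m/2}=0.8^m$. So w.o.p.\ every crossing of a dyadic
part of the annulus gains weight at least $\theta/4L$. There are at least $cL$ such parts.
For $v\in B$, therefore, $\tilde e_v(\theta)$ is a minimum of linear functions whose
slopes are at least a constant $c_1>0$. It is thus increasing and \emph{concave}, and it
passes through later intervals more slowly than through earlier ones. For adjacent
$I,J\subset[h-3K,h+3K]$, with $I$ the earlier, this gives
\begin{equation}
\frac1{|I|}\int_0^{K^2}Y_B(I;\theta)\,d\theta\le
\frac1{|J|}\int_0^{K^2+6K/c_1}Y_B(J;\theta)\,d\theta .
\label{conc}
\end{equation}
The longer range on the right ensures that a site which visits $I$ crosses all of $J$.

The perturbation hardly changes the averages. The likelihood ratio of the perturbed
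thresholds is $R=\prod_u(1+\xi_u)$, where
$\xi_u=[g(X_u-\theta\epsilon_u)-g(X_u)]/f(X_u)$. The $\xi_u$ are independent, have mean
zero and obey $|\xi_u|\le C\theta\epsilon_u$. Also
$\theta^2\sum\epsilon_u^2\le CK^4/L=CL^{-4/5}$. Hence $\av{R^4}\le2$, and Hoeffding's
inequality gives $P(|R-1|>1/K)\le2\exp(-cL^{7/10})$. By H\"older's inequality,
\[
|\av{Y_B(I;\theta)}-\av{Y_B(I)}|\le\av{Y_B(I)}/K+\ell e^{-\sqrt L}.
\]
We insert this in Eq.~(\ref{conc}) and sum over $B$. For $Y=\sum_BY_B$, and for $|I|,|J|$
bounded below, we get
\begin{equation}
\av{Y(I)}/|I|\le(1+C/K)\av{Y(J)}/|J|+o(h).
\label{mono}
\end{equation}

Finally, $Y$ depends on at most $Chr^2$ thresholds, and each can change it by at most
$Cr^2$. By McDiarmid's inequality it is w.o.p.\ within $h^{0.9}$ of its mean. Apply
Eq.~(\ref{mono}) to $(h,h+w]$ and the following interval of length $K$, and then to the
preceding interval of length $K$ and $(h,h+w]$. In each case shift the endpoints by
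$h^{-1/10}$ as Eq.~(\ref{close}) requires. With Eq.~(\ref{coarse}), the two inequalities
are the upper and lower bounds in Eq.~(\ref{flux}).

\section{Stationary states}
\noindent Almost surely, the joint distribution of load $x$ and threshold $y$ on the
boundary converges to the density $f(y)/\mu$ on $0<x<y$. The load density, the threshold
density and the load per fiber $\sigma=W/N$ have the limits
\begin{equation}
D_\sigma(x)=\frac{\F(x)}\mu,\qquad D_{th}(y)=\frac{yf(y)}\mu,\qquad
\sigma_c=\frac{\mu_2}{2\mu}.
\label{stat}
\end{equation}

To derive this, list the fibers in order of exposure. Each threshold is independent of
the earlier ones, and these determine $e_v$. Let $|\phi(x,y)|\le Ch^{1/10}$, with $\phi=0$
for $|x|>2L^2$. By Eq.~(\ref{flux}) the martingale sum below has at most $ChL^2$ non-zero
terms, and Azuma's inequality gives, w.o.p.,
\begin{equation}
\Big|\sum_v\Big[\phi(h-e_v,X_v)-\int\phi(h-e_v,y)f(y)\,dy\Big]\Big|\le h^{0.7}.
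\label{mart}
\end{equation}
Take for $\phi$ the indicator of a rectangle, and use monotonicity to pass from a grid to
all $h$. Then, almost surely,
\begin{equation}
\frac1h\sum_v\delta_{(h-e_v,\,X_v)}\longrightarrow2\A\,dx\,f(y)\,dy
\label{rect}
\end{equation}
on bounded sets. In the same way, at most $Ch\F(m)+h^{0.7}$ boundary fibers have load in
$[m,m+1]$, and none has load above $L^2$. Large loads are therefore negligible, even when
weighted by a polynomial.

Integrating Eq.~(\ref{rect}) over $0<x<y$ gives the two densities. It also shows that the
boundary has $N\simeq2\A\mu h$ fibers and carries the load $\A\mu_2h(1+o(1))$. This load
diverges, so every avalanche ends. It equals $W$ both before and after an avalanche, so
the ratio of the two clock values tends to one. Hence at all times
\begin{equation}
W\simeq\A\mu_2h,\qquad N\simeq2\A\mu h,\qquad
\mbox{number of broken fibers}\simeq\A h^2,
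\label{growth}
\end{equation}
and $\sigma\to\sigma_c$.

For thresholds uniform on $[a,1]$ we find $\sigma_c=(1+a+a^2)/[3(1+a)]$. For the Weibull
density $2xe^{-x^2}$ we find $\sigma_c=1/\sqrt\pi$. These agree with the estimates of
Ref.~\cite{bc}, which are therefore exact. The departure reported there for $a>0$ cannot
persist to infinite load under any of the updating rules considered here.

\section{Avalanche size distributions}
\noindent We show that, almost surely, the fraction of the first $j$ avalanches with any
given size and duration converges as $j\to\infty$. The limit is the corresponding
probability for a branching process in which each individual draws $X$ from $f$ and has a
Poisson number of offspring with mean $X/\mu$.

The offspring number has mean one for every $f$, and variance
$\kappa=\mu_2/\mu^2=2\sigma_c/\mu$. By the Otter--Dwass formula \cite{dwass}, the size
equals $\Delta$ with $1/\Delta$ times the probability that $\Delta$ individuals have
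$\Delta-1$ offspring in all. With $\Sigma=(X_1+\dots+X_\Delta)/\mu$, this gives
\begin{equation}
D(\Delta)=\frac{\av{\Sigma^{\Delta-1}e^{-\Sigma}}}{\Delta!}
\simeq\frac{\Delta^{-3/2}}{\sqrt{2\pi\kappa}},
\label{size}
\end{equation}
where the large $\Delta$ form is the local central limit theorem. The probability $q_T$
of lasting more than $T$ generations obeys $q_0=1$ and $q_{T+1}=1-\av{e^{-q_TX/\mu}}$.
Thus $q_T-q_{T+1}\simeq\kappa q_T^2/2$, and the duration distribution is
\begin{equation}
Q(T)=q_{T-1}-q_T\simeq\frac2{\kappa T^2}.
\label{dur}
\end{equation}
For thresholds uniform on $[0,1]$, for example, $D(1)=(1-e^{-2})/2$,
$D(\Delta)\simeq\sqrt{3/(8\pi)}\,\Delta^{-3/2}$ and $Q(T)\simeq3/(2T^2)$. For the Weibull
density above, the two amplitudes are $1/\sqrt8$ and $\pi/2$.

\subsection{Failures following a state of rest}
\noindent Consider a state of rest with clock $h$ and $N$ boundary fibers. Given all that
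has been observed, their thresholds are independent and conditioned only on $X_v>x_v$. We
measure an advance of the clock to $h'$ by $t=N(h'-h)$, and look at a fixed range
$t\le\Lambda$. Fiber $v$ reaches its threshold at $t_v=N(X_v-x_v)$, and
\begin{equation}
P(t_v\le t)=\frac1{\F(x_v)}\int_{x_v}^{x_v+t/N}f(x)\,dx .
\label{haz}
\end{equation}
In case (i) this need not be small when $x_v$ is near $x_*$. We put $\eta=1/(10\beta)$ and
call a fiber \emph{old} if $x_v>x_*-h^{-\eta}$. All other boundary fibers, and all
boundary fibers in case (ii), are \emph{young}.

\emph{Young fibers.} Along the states of rest of almost every sample, the conditional law
of their points $(t_v,X_v)$ converges to that of a Poisson process with intensity
\begin{equation}
dt\,f(x)\,dx/\mu .
\label{pois}
\end{equation}
The probabilities (\ref{haz}) are uniformly $O(h^{-9/10})$, so we need only check the mean
numbers of points. On compact sets of loads where $f$ is continuous and $\F>0$,
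Eq.~(\ref{haz}) is $(t/N)[f(x_v)/\F(x_v)+o(1)]$. Summing against $D_\sigma=\F/\mu$ gives
Eq.~(\ref{pois}). Small neighbourhoods of the discontinuities below $x_*$ contribute
little, since $f/\F$ is bounded there. In case (ii) large loads contribute little, by the
bound after Eq.~(\ref{rect}).

In case (i), apply Eq.~(\ref{mart}) with $\phi=1_{\{y>x\}}/\F(x)$ for
$x_*-2\varepsilon<x\le x_*-h^{-\eta}/2$, and $\phi=0$ otherwise. On this range
$\int\phi f\,dy=1$. We do so on a grid of spacing $1/h$, over which $\F(x_v)$ changes by
less than a factor two. It follows that the sum of $1/\F(x_v)$ over young fibers with
$x_v>x_*-\varepsilon$ is at most $C\varepsilon h$ at all late times. These fibers
contribute $O(\varepsilon\Lambda)$, which completes the check.

\emph{Old fibers.} Almost surely, for large $h$, at most $m_0=\lceil4/\eta\rceil$ of them
have $t_v\le\Lambda$. To see this, fix a clock interval $J$ near $h$ of length $C/h$. An
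old fiber with $e_v+X_v\in J$ was exposed in a fixed interval of length $2h^{-\eta}$. By
Eq.~(\ref{jump}), the fiber $u$ which exposed it has $e_u+X_u$ in a fixed interval of
length $3h^{-\eta}$. By Eq.~(\ref{mart}) there are w.o.p.\ at most $Ch^{1-\eta}L^2$ such
$u$, each exposing at most four fibers. At its exposure, each of those has probability at
most $C/h$ that $e_v+X_v\in J$. So $m_0$ of them do so with probability at most
$(Ch^{-\eta}L^2)^{m_0}\le h^{-4+o(1)}$. This is summable over a grid of overlapping
intervals $J$ of spacing $1/h$.

\emph{New fibers.} The number of fibers exposed during $t\le\Lambda$ is thus bounded in
probability. Each of them breaks in this range with probability $O(1/N)$, so with
probability tending to one none does.

\subsection{Convergence of the histograms}
\noindent Handing over the load of a broken fiber $v$ advances $t$ by $X_v+o(1)$, since
$N$ changes by a bounded amount and the overshoot is $O(1/N)$. The bundle is therefore a
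queue with one server, in which $v$ arrives at $t_v$ and needs that much service. Busy
periods are avalanches, and idle time is the increase of $W$, up to a factor $1+o(1)$.
Each generation consists of the arrivals during the service of the previous one, whatever
the portions.

Delete the old fibers to obtain a \emph{reduced} queue. Its input converges to
Eq.~(\ref{pois}). The sizes and durations of finitely many busy periods are almost surely
locally constant functions of that input, so they converge too. The limit queue has
independent busy periods, and a customer with service $X$ sees a Poisson number of
arrivals of mean $X/\mu$. This is the branching process stated above, by Kendall's
description of a busy period \cite{kendall}.

We now restore the old fibers. Divide the avalanches into consecutive blocks of $M$. Fix
$\varepsilon>0$, take $M$ large, and take $\Lambda$ so large that the limit queue completes
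$2M$ busy periods with probability $1-\varepsilon$. Start the queue at the beginning of a
block, and suppose that at most $m_0$ old fibers arrive.

An avalanche containing no old fiber is a busy period of the reduced queue. The extra
work brought by old fibers is at most $(m_0+1)x_*$, and it is used up at unit rate
whenever the reduced queue is idle. Hence, on the axis of idle time, the busy periods
which are altered begin within $m_0$ intervals of bounded length. In the limit queue, busy
periods begin at the points of a Poisson process on this axis. With probability
$1-\varepsilon$, no such union of intervals contains more than $\sqrt M$ of the first $2M$
points. The avalanches of the block then agree with the first $M$ reduced busy periods,
apart from $O(\sqrt M)$ entries.

Let $p$ be the branching probability of the given size and duration. Call a block bad if
its frequency differs from $p$ by more than $\varepsilon$, although at most $m_0$ old
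fibers broke in it at $t\le\Lambda$. By the comparison above and Chebyshev's inequality,
every late block is bad with conditional probability at most $4\varepsilon$. The strong law
for bounded martingale differences bounds the limiting fraction of bad blocks by
$4\varepsilon$. The condition on old fibers holds in all late blocks. So the overall
frequency is asymptotically within $5\varepsilon$ of $p$. As $\varepsilon$ is arbitrary,
Eqs.~(\ref{size}) and (\ref{dur}) are proved.

The same comparison shows that the idle time exceeds $M\mu/2$ in most blocks. Hence the
number $j$ of avalanches up to load $W$ eventually satisfies
\begin{equation}
j\le CW .
\label{count}
\end{equation}

\subsection{Change in the boundary length}
\noindent Let $\Delta N$ be the absolute change of $N$ in an avalanche. Suppose also that
$f$ is continuous and positive on $(0,x_*)$. Then almost surely, for every $k\ge1$, all
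limit points of the frequency of $\Delta N>k$ lie between two fixed multiples of $1/k$:
\begin{equation}
c/k\le\mbox{frequency of }\{\Delta N>k\}\le C/k .
\label{dN}
\end{equation}
This is the cumulative form of the exponent $2$ measured in Ref.~\cite{bc}.

In a state of rest let $\nu_v\in\{0,1,2,3\}$ be the number of unexposed neighbours of $v$.
With probability tending to one, no young failure in a block lies within two steps of
another failure. Each then changes $N$ by $\nu_v-1$. Any sequence of states of rest has a
subsequence along which the intensity of the young points $(t_v,X_v,\nu_v)$ converges to
$dt\,\pi(dx,\nu)/\mu$. Here $\pi$ is a probability measure with $x$-marginal $f$. We need
two properties of every such $\pi$.

First, $\av\nu_\pi=1$. Take a compact interval $U\subset(0,x_*)$ with
$P(X\in U)>1-\varepsilon$. For small $w$, let $Z$ be the sum of $\nu_v$ over the boundary
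fibers with $x_v\in U$ and $X_v\le x_v+w$. Its conditional mean is
$2\A hw[\av\nu_\pi+O(\varepsilon)]$. It differs from $n((h,h+w])$ only through failures
outside this class, failures delayed past $h+w$, and pairs in the class within two steps
of each other. By Eqs.~(\ref{rect}) and (\ref{jump}) the first two kinds number
$O(\varepsilon hw)$. The number of pairs has conditional mean $O(hw^2)$. By McDiarmid's
inequality, this number and $Z$ are within $o(h)$ of their means at all late states of
rest. Comparing with Eq.~(\ref{flux}), and letting $w$ and then $\varepsilon$ tend to zero,
gives $\av\nu_\pi=1$.

Second, $\pi(\nu=0)\ge c$. Choose $U$ to contain more than $99\%$ of $D_\sigma$, and fix
$w$ small. Take the multiple $s$ of $w$ with $s+w\le h<s+2w$, and condition on the state
when the clock first reaches $s$. At least $90\%$ of the boundary fibers $v$ have load in
$U$, as do all boundary fibers in the ring of eight sites around them. One site of this
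ring is already broken. With probability at least $c$, every intact ring site is within
$w/10$ of its threshold, while $v$ survives until $s+2w$. The ring then breaks by $s+w$.
At clock $h$ such a fiber $v$ has $\nu_v=0$, and $f/\F$ is bounded below at its load. These
events are independent for well separated $v$, so w.o.p.\ at least $cN$ of them occur.
This proves the second property.

Now explore a limiting avalanche one fiber at a time. If fiber $i$ has $\zeta_i$ offspring,
the steps $(\zeta_i-1,\nu_i-1)$ form a planar random walk with zero mean. The avalanche
ends when the first coordinate reaches $-1$, and $\Delta N$ is then the modulus of the
second. The variance of $\nu$ is at least $c$. The variance of $\zeta$ given $(X,\nu)$ has
mean one. So the covariance matrix of a step is non-degenerate, uniformly in $\pi$.

Stopping the walk after $k^2$ steps, and using Wald's identity and Eq.~(\ref{size}), we get
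\[
P(\Delta N>k)\le P(\Delta>k^2)+4\av{\min(\Delta,k^2)}/k^2\le C/k .
\]
Conversely, by the gambler's ruin estimate, the first coordinate exceeds $k$ before the
end with probability at least $c/k$. By the invariance principle, the second coordinate
then finishes more than $k$ further on, in either prescribed direction, with probability
at least $c$. Thus $P(\Delta N>k)\ge c/k$. Both bounds are uniform in $\pi$, so the block
argument of the last subsection gives Eq.~(\ref{dN}).

\subsection{The largest avalanches}
\noindent Let $P_j(\Delta)$ be the fraction of the first $j$ avalanches with size at least
$\Delta$. Equation~(\ref{size}) describes it at fixed $\Delta$. It cannot do so uniformly,
because almost surely
\begin{equation}
G_j\equiv\sup_\Delta\ \Delta^{1/2}P_j(\Delta)\longrightarrow\infty .
\label{excess}
\end{equation}
Indeed, by Eqs.~(\ref{growth}) and (\ref{count}), at most $Ch$ avalanches have broken about
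$\A h^2$ fibers. Their mean size is at least $ch$. The clock values before and after an
avalanche have ratio tending to one, so the largest size is $\Delta_{\max}=o(h^2)$. But the
mean size is $\sum_\Delta P_j(\Delta)\le2G_j\Delta_{\max}^{1/2}$, which forces
$G_j\to\infty$. The accumulated histogram therefore cannot be $\Delta^{-3/2}$ times a
bounded cut-off function, however the cut-off is chosen.

\section{Summary and conclusion}
\noindent We have solved the centrally loaded fiber bundle with uniform load sharing along
the patch boundary. Measured by the accumulated load per fiber, the rate at which fibers
join the boundary becomes locally constant at all late times. The loads then take the
distribution $\F/\mu$, and for this distribution each failure causes exactly one more on
average. This is why the model is critical for every threshold distribution considered.

The estimates of Ref.~\cite{bc} for Model II are thereby replaced by theorems. They are
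extended to general thresholds and to the complete size and duration distributions. The
change in boundary length has a tail of order $1/k$, and the size histogram has an excess
at its upper end.

Some questions remain open. We have not treated Model I, whose exponents are known only
numerically. Our proof does not cover parallel updating without the limit $N^{3/4}$,
because we cannot then bound the jumps of the clock. We have found neither the amplitude
in Eq.~(\ref{dN}) nor the scale at which the excess in Eq.~(\ref{excess}) sets in.

\appendix
\section{Regular sites}
\noindent The estimates of Refs.~\cite{kesten,alexander} are stated for bond weights. We
prove the weaker site version used above, following Alexander's idea of convex
approximation. Let $|v|$ be the lattice distance from the origin and
$\bar\tau(v)=\av{\tau(0,v)}$.

Choose $\lambda$ with $4\av{e^{-\lambda X}}\le e^{-2}$. Markov's inequality and a union
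bound give, for self-avoiding paths starting or ending at a given site,
\begin{equation}
P(\mbox{some such path of $m$ steps weighs less than }m/\lambda)\le e^{-m}.
\label{path}
\end{equation}
This gives (a), and also $c|v|\le\bar\tau(v)\le\mu|v|$.

Let $|v|\le r$. Outside an event of probability $\exp(-r^c)$, the optimal path to $v$ has at
most $Cr$ steps, and all thresholds within that range are below $r^{1/10}$. Then
$\tau(0,v)$ equals the minimum over self-avoiding paths of at most $Cr$ steps, computed
with thresholds truncated at $r^{1/10}$. This minimum is concave in the truncated
thresholds, with Euclidean Lipschitz constant $\sqrt{Cr}$. Talagrand's inequality
\cite{talagrand} states that a convex or concave function of independent variables in
$[0,b]$, with Lipschitz constant $A$, deviates from its median by more than $t$ with
probability at most $4\exp(-t^2/4A^2b^2)$. Taking $t=r^{2/3}$, and using
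$\av{\tau^2}\le Cr^2$ to compare median and mean, we get
\begin{equation}
P\big(|\tau(0,v)-\bar\tau(v)|>r^{3/4}\big)\le\exp(-r^c).
\label{tal}
\end{equation}

The function $\bar\tau$ is even and subadditive, so $\|v\|=\lim_m\bar\tau(mv)/m\le\bar\tau(v)$
extends to a norm. Let $\|\cdot\|_\rho$ be the norm whose unit ball is the convex hull of
the points $v/\bar\tau(v)$ with $0<|v|\le\rho$. It satisfies $\|v\|_\rho\le\bar\tau(v)$ for
$|v|\le\rho$, and it decreases to $\|\cdot\|$ as $\rho\to\infty$. Write any $v$ as a
non-negative combination of two adjacent vertices of this ball, and round the resulting
multiples of lattice vectors down. Subadditivity gives
\begin{equation}
\bar\tau(v)\le\|v\|_\rho+C\rho .
\label{hull}
\end{equation}

For $\rho<|v|\le\rho^2$, cut the optimal path to $v$ into pieces of at most $\rho$ steps.
Outside an event of probability $\exp(-\rho^c)$ there are at most $C|v|/\rho$ pieces. By
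Eq.~(\ref{tal}) and a union bound, a piece with displacement $u$ then weighs at least
$\|u\|_\rho-\rho^{3/4}$. Hence $\bar\tau(v)\ge(1-C\rho^{-1/4})\|v\|_\rho$ for all
$|v|\le\rho^2$, and so $\|\cdot\|_{\rho^2}\ge(1-C\rho^{-1/4})\|\cdot\|_\rho$. Iterating gives
$\|\cdot\|\ge(1-C\rho^{-1/4})\|\cdot\|_\rho$.

With $\rho=r^{4/5}$, Eq.~(\ref{hull}) now yields $0\le\bar\tau(v)-\|v\|\le Cr^{4/5}$ for
$|v|\le r$. Together with Eq.~(\ref{tal}), this gives (b) for all $u$ within $C_0r$ steps of
$v$. For more distant $u$, both minima in (b) equal $3r$ when (a) holds and $C_0$ is large.

\end{document}
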